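\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\Gamma^{\circ}}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The distribution of finite quotients of random groups with short relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-abelian Cohen--Lenstra universality theorem for random groups with $n$ generators and relators of a fixed odd length $\ell\geq3$. The case $\ell=3$ is the triangular model. As relators are added, the presentation has a giant part whose numbers of generators and relators cross. We show that when it has $u$ more relators than generators, its profinite completion converges in distribution to the random group of Liu and Wood, which is defined using Haar random relators. We deduce a sharp threshold for the existence of finite quotients, and it is the same for every finite group. The proof finds the moments of the random group. Its main step is an entropy inequality, based on Hall's condition for matchings, which shows that every surjection onto a fixed finite group is equidistributed on the generators.
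\end{abstract}

\maketitle

\section{Introduction}

Given a finitely presented group, one can ask which finite groups are quotients of it, and in how many ways. For abelian quotients this is a question about the cokernel of an integer matrix. Wood \cite{Wood17,Wood19} proved that for sandpile groups of random graphs, and for cokernels of many random matrices, the answer follows a universal distribution of Cohen--Lenstra type.

For non-abelian quotients there is a candidate for the universal distribution. Liu and Wood \cite{LW} showed that the quotient of the free profinite group of rank $k$ by $k+u$ independent Haar random relators converges, as $k\to\infty$, to a random profinite group $X_u$. Haar random relators behave like infinitely long words. In this paper we show that $X_u$ also describes random groups whose relators have as few as three letters.

Fix an odd integer $\ell\geq3$. Let $r_1,r_2,\dots$ be independent uniformly random cyclically reduced words of length $\ell$ in $x_1^{\pm1},\dots,x_n^{\pm1}$, and let
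$$\Gamma_m=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle .$$
When $m$ is of order $n$, a positive proportion of the generators occur in no relator, so $\Gamma_m$ surjects onto every fixed finite group. To get a meaningful question we must remove such local degrees of freedom.

A set $S$ of generators is a \emph{stopping set} if no relator has exactly one occurrence of a generator from $S$. A generator is \emph{loose} if it lies in a stopping set of size at most $\log^2n$. Let $Z_m$ be the set of generators that are not loose in the presentation of $\Gamma_m$. The \emph{reduced group} $\Gr_m$ has generators $Z_m$, and its relators are those among $r_1,\dots,r_m$ that use only $Z_m$. The \emph{excess} $u_m$ is its number of relators minus its number of generators. In the range that we study, $\Gamma_m$ is recovered from $\Gr_m$ by adding free generators and a tight number of \emph{circuits}. Each circuit adds one generator $y$ and one relation $y=vy^{\pm1}w$ with $v,w\in\Gr_m$ (see Lemma~\ref{L:elim}).

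Define $\lambda>0$, $\alpha$ and $c_\ell$ by
$$\lambda(1-e^{-\lambda})=\ell(1-e^{-\lambda}-\lambda e^{-\lambda}),\qquad \alpha=1-e^{-\lambda},\qquad c_\ell=\lambda/\alpha^{\ell-1}.$$
For example $c_3\approx2.7538$, and then $\alpha\approx.8834$. Fix a sufficiently small $\eps_0>0$. For $u\in\Z$, let $\tau_u$ be the first $m\geq(c_\ell-\eps_0)n/\ell$ with $u_m=u$. We will see that with high probability $\tau_u$ exists, $\tau_u\sim c_\ell n/\ell$, and $|Z_{\tau_u}|\sim\alpha n$.

For a finite set $\cC$ of finite groups, a group has \emph{level $\cC$} if it is a quotient of a subgroup of a finite product of groups in $\cC$. We write $\Gamma^\cC$ for the pro-(level $\cC$) completion of $\Gamma$. It is finite when $\Gamma$ is finitely generated.

\begin{theorem}\label{T:Main}
Let $\ell\geq3$ be odd and $u\in\Z$. For every finite set $\cC$ of finite groups and every finite group $H$,
$$\lim_{n\to\infty}\P\big((\Gr_{\tau_u})^\cC\simeq H\big)=\P\big(X_u^\cC\simeq H\big).$$
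The same limit holds conditionally on there being no circuit at time $\tau_u$, in which case $\Gamma_{\tau_u}$ is the free product of $\Gr_{\tau_u}$ and a free group. That event has limiting probability
$$\sqrt{1-\xi}\;e^{\xi/(2\ell-2)},\qquad\text{where }\xi=\frac{(\ell-1)\lambda}{e^\lambda-1}.$$
\end{theorem}

For $\ell=3$ the last probability is about $.758$. The limit $X_u$ does not depend on $\ell$, and its distribution is given explicitly in \cite{LW}. For example, if $S$ is a non-abelian finite simple group, then the number of normal subgroups of $\Gr_{\tau_u}$ with quotient $S$ is asymptotically Poisson with mean $|S|^{-u}|\Aut(S)|^{-1}$. So when the reduced presentation becomes balanced, it has $A_5$ as a quotient with limiting probability $1-e^{-1/120}$.

We obtain Theorem~\ref{T:Main} from the moments of the reduced group. Write $\Sur(\Gamma,G)$ for the set of surjective homomorphisms $\Gamma\to G$.

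\begin{theorem}\label{T:Mom}
There are events $\mathcal B_n$ with $\P(\mathcal B_n)\to1$ such that for every finite group $G$,
$$\lim_{n\to\infty}\E\big(\#\Sur(\Gr_{\tau_u},G)\,1_{\mathcal B_n}\big)=|G|^{-u}.$$
\end{theorem}

It follows that all finite quotients disappear at the same threshold.

\begin{corollary}\label{C:threshold}
Let $G$ be a nontrivial finite group and $m\sim cn/\ell$. If $c_\ell-\eps_0<c<c_\ell$, then with high probability $\Gr_m$ surjects onto $G$. If $c>c_\ell$, then with high probability every homomorphism $\Gamma_m\to G$ kills every generator in $Z_m$.
\end{corollary}

\subsection{Random groups}
The triangular model was introduced by \.Zuk \cite{Zuk} to study property (T). Antoniuk, \L uczak and \'Swi\k atkowski \cite{ALS} studied it when the number of relators is close to linear in $n$, where the group stops being free. Dunfield and Thurston \cite{DT} studied finite quotients of random balanced presentations, letting the length of the relators tend to infinity before the number of generators. The same order of limits underlies \cite{LW}.

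\subsection{Why this distribution: non-abelian Cohen--Lenstra heuristics}
The abelianization of $X_u$ has the Cohen--Lenstra distribution with parameter $u$. The group $X_u$ is the basic example behind the non-abelian heuristics for Galois groups of unramified extensions \cite{BBH,LWZB}. One reason to trust a heuristic of this kind is that its distribution arises from many different sources of randomness (see the survey \cite{WoodICM}). In our model each relator involves only $\ell$ of the generators. To our knowledge, Theorem~\ref{T:Main} is the first result in which $X_u$ arises from relators of bounded length.

\subsection{Connections to sparse random matrices}
The closest earlier results concern abelian quotients. The number $c_\ell/\ell$ is the satisfiability threshold for random linear equations with $\ell$ variables each, over $\mathbb F_2$ \cite{DM,PS} and over every finite field \cite{ACGM}. The rank of such systems over any field is found in \cite{CEGHR}. These results locate the threshold, and they rely on the linear structure of the solution set.

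Cohen--Lenstra type laws for sparse matrices were proved by Nguyen and Wood \cite{NW}, by M\'esz\'aros \cite{Mes20} for regular graphs, and very recently by Jung \cite{Jung} for the odd torsion of determinantal $2$-hypertrees. The idea of looking for such a law at the phase transition of a random process comes from the experiments of Kahle, Lutz, Newman and Parsons \cite{KLNP}.

\subsection{Our method to determine the moments}
Maps from the generators to $G$ that are very close to equidistributed are easy to count. Their expected contribution is a probability in a \emph{planted} model, in which the map is chosen first and the relators are conditioned to be killed by it. Planting is a standard device for random constraint satisfaction problems \cite{AC}.

The difficulty is to show that there are no other surjections. Linear algebra is not available, and an unconditioned first moment is dominated by atypical presentations. We condition on the isomorphism type of a large neighborhood of every generator and relator. The first moment is then an expression in entropies, as in the work of Bordenave and Caputo \cite{BC} and of Backhausz and Szegedy \cite{BS}.

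We bound this expression using only the fact that any $\ell-1$ letters of a relator determine the remaining one. If $h_y$ is the entropy at the generator $y$, the bound is
$$\sum_yh_y-\sum_r\max_{y\in r}h_y .$$
This is an integral, over the level sets of $h$, of the defect in Hall's condition. So a problem about an arbitrary finite group becomes a problem about matchings. To obtain a strict inequality at the threshold, we replace a small proportion of the relators by constraints on single generators. The conclusion is that the distribution of the values of a homomorphism is almost idempotent under convolution, and hence almost uniform on a subgroup. An idempotence equation also appears, by a different route, in \cite{Mes25,Jung}.

\subsection{Further questions}
The finite group $G$ is fixed throughout, so we say nothing about quotients whose order grows quickly with $n$, or about residual finiteness. When $\ell$ is even, sending every generator to the nontrivial element of $\Z/2\Z$ is always a homomorphism, so the limit must be modified. We do not treat that case. It would also be interesting to prove an analog for fundamental groups of Linial--Meshulam complexes.

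\subsection{Outline of the paper}
Section~\ref{S:Back} contains background. Section~\ref{S:loose} describes the loose generators, and Section~\ref{S:entropy} proves equidistribution. We find the moments in Section~\ref{S:moments} and the distribution in Section~\ref{S:dist}.

\section{Background}\label{S:Back}

\subsection{Notation}
We write \emph{whp} for ``with probability tending to $1$''. We write $H(\cdot)$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. Distances between distributions are in total variation. Implied constants may depend on $\ell$ and on the finite groups under discussion.

The \emph{incidence graph} of a presentation is the bipartite multigraph on the generators and relators, with one edge for each occurrence of a generator in a relator. A relator is \emph{inside} a set $A$ of generators if it uses only generators from $A$.

For a map $f$ from the generators to a finite group $G$, its \emph{letter distribution} on $A$ is the law of $f(y)^{\pm1}$, with $y\in A$ and the sign chosen uniformly. Let $d(f)$ be the distance from uniform of the letter distribution on the set of all generators.

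\subsection{Planted models}
Let $\rho_f$ be the probability that $f$ kills a uniform cyclically reduced word of length $\ell$. Let $\P_f$ be the law of independent relators, each conditioned to be killed by $f$. When $G$ is trivial, $\P_f=\P$.

\begin{lemma}\label{L:planted}
We have $|G|\rho_f=1+O(d(f)^3+d(f)/n+n^{-2})$. If $d(f)\leq n^{-2/5}$, then any specification of at most $\ell-1$ letters of a relator has the same probability under $\P_f$ as under $\P$, up to a factor $1+o(1)$. A specification of all $\ell$ letters has probability $O(n^{-\ell})$.
\end{lemma}

\begin{proof}
Let $\pi$ be the letter distribution and $\upsilon$ the uniform distribution on $G$. Since $\pi^{*j}=\upsilon+(\pi-\upsilon)^{*j}$, an unrestricted word of length $j\geq1$ is killed with probability $\rho^{(j)}=|G|^{-1}+O(d(f)^j)$. A given cyclically adjacent pair of letters cancels with probability $1/2n$, and two such pairs cancel with probability $O(n^{-2})$. Thus
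$$\rho_f=\frac{\rho^{(\ell)}-(\ell/2n)\rho^{(\ell-2)}+O(n^{-2})}{1-\ell/2n+O(n^{-2})},$$
which gives the first claim. The other claims follow from Bayes' rule, since any $\ell-1$ letters are completed to a word killed by $f$ with probability $(1+o(1))/|G|$.
\end{proof}

Suppose that $d(f)\leq n^{-2/5}$ and $m\sim cn/\ell$. By the lemma, each generator has asymptotically a Poisson$(c)$ number of occurrences, and an exploration of bounded depth whp meets no generator twice. So the neighborhoods of boundedly many given generators converge to independent copies of the usual Poisson tree, whatever the values of $f$ at those generators. The same is true if the words are not required to be reduced. We refer to this fact, and to the law of large numbers for local statistics that it implies, as \emph{local convergence}.

\subsection{Matchings}
For $c>0$ and $s\geq0$, put
$$\Phi_{c,s}(\beta)=e^{-\Lambda}-1+\Lambda-(1-1/\ell)c\beta^\ell,\qquad\text{where }\Lambda=s+c\beta^{\ell-1}.$$
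We use the following case of the formula of Bordenave, Lelarge and Salez for the matching number of locally tree-like bipartite graphs.

\begin{theorem}[\cite{BLS}]\label{T:BLS}
Consider random bipartite graphs with $n$ generators and $(c/\ell+s+o(1))n$ constraints. Suppose that they converge locally to the tree in which each generator has Poisson$(c)$ constraints of degree $\ell$ and Poisson$(s)$ constraints of degree $1$. Then a maximum matching leaves $(\max_{0\leq\beta\leq1}\Phi_{c,s}(\beta)+o(1))n$ constraints unmatched whp.
\end{theorem}

In particular, for every set $F$ of generators, the number of constraints inside $F$ exceeds $|F|$ by at most this amount. Let $\alpha(c)$ be the largest solution in $[0,1]$ of $\beta=1-\exp(-c\beta^{\ell-1})$, and put $\psi(c)=\Phi_{c,0}(\alpha(c))$.

\begin{lemma}\label{L:calc}
\begin{enumerate}
\item The function $\alpha(c)$ is smooth near $c_\ell$. We have $\alpha(c_\ell)=\alpha$, $\psi(c_\ell)=0$ and $\psi'(c_\ell)=\alpha^\ell/\ell$.
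\item As $\eps\to0$, we have $\max_\beta\Phi_{c_\ell-\ell\eps,\;\eps\alpha^{\ell-1}}(\beta)=o(\eps)$.
\item We have $(\ell-1)c_\ell e^{1-c_\ell}<1$, $\alpha>.88$ and $\xi<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>0$, the derivative of $\Phi_{c,0}$ has the sign of $1-\exp(-c\beta^{\ell-1})-\beta$. So the positive critical points are $\beta=1-e^{-z}$ with $c=z/(1-e^{-z})^{\ell-1}$. At such a point $\Phi_{c,0}$ takes the value
$$\phi(z)=e^{-z}-1+z-(1-1/\ell)z(1-e^{-z}).$$
The derivatives of $\phi$ and of $z/(1-e^{-z})^{\ell-1}$ both have the sign of $e^z-1-(\ell-1)z$, which is first negative and then positive. Also $\phi(0)=\phi(\lambda)=0$. Hence $\phi<0$ on $(0,\lambda)$, and $\lambda$ lies in the range where both derivatives are positive. This gives $\xi<1$, and it gives (1) after differentiating $\Phi_{c,0}$ in $c$. It also shows that $\Phi_{c_\ell,0}\leq0$, with equality only at $0$ and $\alpha$.

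The derivative in $\eps$ of the function in (2), at $\eps=0$, is
$$(1-e^{-c_\ell\beta^{\ell-1}})(\alpha^{\ell-1}-\ell\beta^{\ell-1})+(\ell-1)\beta^\ell.$$
This vanishes at both $0$ and $\alpha$, which proves (2).

For $\ell=3$ we have $2c_3e^{1-c_3}\approx.954$. For $\ell\geq5$, write the equation for $\lambda$ as $\lambda+\lambda^2/(e^\lambda-1-\lambda)=\ell$. The left side is increasing, and is less than $\ell$ at $\ell-1/2$. So $c_\ell\geq\lambda>\ell-1/2\geq4.5$, and $(\ell-1)c_\ell e^{1-c_\ell}\leq c_\ell^2e^{1-c_\ell}<1$. The bound on $\alpha$ follows in both cases.
\end{proof}

We choose $\eps_0$ so that $(\ell-1)ce^{1-c}<1$ for all $c\geq c_\ell-\eps_0$.

\section{Obtaining the moments I: The loose generators}\label{S:loose}

In this section and the next, we fix a finite group $G_0$ and maps $f_0$ from the generators to $G_0$ with $d(f_0)\leq n^{-2/5}$, and we work under $\P_{f_0}$. The sequence of maps is arbitrary, so all estimates are uniform in $f_0$.

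A union of stopping sets is a stopping set. So the loose generators form a stopping set, and this set shrinks as relators are added. The \emph{loose graph} is the part of the incidence graph formed by the loose generators and the relators in which they occur. Every relator in it has degree at least $2$, and the generators of each component form a stopping set. We write $|C|$ for the number of generators in a component $C$.

A \emph{forest} on $S$ rooted at $\Sigma\subset S$ assigns to each $y\in S\setminus\Sigma$ a parent in $S$, a relator, and two positions of that relator, occupied by $y$ and its parent. The relators must be distinct, and following parents must lead to $\Sigma$.

\begin{lemma}\label{L:grow}
If $\Sigma$ is contained in a stopping set $S_0$, then there is a stopping set $S$ with $\Sigma\subset S\subset S_0$ that carries a forest rooted at $\Sigma$. The forest uses no relator with two occurrences from $\Sigma$.
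\end{lemma}

\begin{proof}
Start with $\Sigma$. While some relator has exactly one occurrence from the current set, add a generator of $S_0$ that occupies another position of that relator.
\end{proof}

\begin{lemma}\label{L:forest}
Let $c\geq c_\ell-\eps_0$. There are $c_-<c<c_+$, $b>(\ell-1)c_+$ and $\delta,\theta,t>0$, with $bt<1$, such that the following holds when $c_-\leq\ell m/n\leq c_+$. For any $\Sigma$, the sum of
$$e^{\theta|S|}\,\P_{f_0}(\text{the forest is present and $S$ is a stopping set})$$
over all forests rooted at $\Sigma$ with $|S|\leq\delta n$ is at most $t^{|\Sigma|}$. The bound remains true if we condition on at most $\log^3n$ relators, each with two occurrences from $\Sigma$, and sum over forests that do not use them.
\end{lemma}

\begin{proof}
Since $(\ell-1)ce^{1-c}<1$, any $t$ slightly less than $1/((\ell-1)c)$ satisfies $e^{-c+(\ell-1)ct}<t$. By continuity we can choose the constants so that $bt<1$ and
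$$we^{bt}\leq t,\qquad\text{where }w=\exp\big(\theta-(c_--2\ell\delta)(1-2\ell\delta)\big).$$

Given a parent, sum over the choice of a child, of the index of a relator, and of two positions in it. By Lemma~\ref{L:planted}, the total probability is at most $(1+o(1))\,nm\,\ell(\ell-1)n^{-2}\leq b$. At least $m-2\delta n$ relators are neither used by the forest nor conditioned on. Each of them independently has exactly one occurrence from $S$ with probability at least $(1-2\ell\delta)\ell|S|/n$.

So the sum is at most a sum over forests in which each generator has weight $w$, and the possible children of each generator have total weight at most $b$. By induction on the depth, using $we^{bt}\leq t$, the trees with a given root have total weight at most $t$.
\end{proof}

\begin{proposition}\label{P:loose}
Fix $c_1>c_\ell$, and let $m$ range over $c_\ell-\eps_0\leq\ell m/n\leq c_1$. There is $\delta>0$ such that the following hold.
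\begin{enumerate}
\item For every $A$, with probability $1-O(n^{-A})$, the following are true for all $m$. Every generator in a stopping set of size at most $\delta n$ is loose. Every component of the loose graph has $|C|\leq\sqrt n$. Every generator has at most $\log^2n$ occurrences.
\item For each $m$, we have $\E\sum_C|C|^2=O(n)$.
\item Whp no component ever has two independent cycles. The total length of all cycles that ever occur in the loose graph is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
The range of $m$ is covered by finitely many intervals as in Lemma~\ref{L:forest}, so we consider one of them, $[m_-,m_+]$. The first assertion of (1) follows from Lemmas~\ref{L:grow} and~\ref{L:forest} with $|\Sigma|=1$, since $n^2e^{-\theta\log^2n}=O(n^{-A})$. The last assertion of (1) is a binomial tail bound.

Consider the graph formed by the generators that are loose at time $m_-$ and the relators up to $m_+$ with at least two occurrences of them. It contains the loose graph at every time in the interval. We count its connected subgraphs with $s=O(\log^2n)$ relators, all of degree at least $2$, with $z\leq2$ independent cycles and a bounded number of leaves.

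There are at most $O(s^{C})$ shapes, for a constant $C$. All but boundedly many of the relators have degree $2$, and the set $\Sigma$ of generators has $|\Sigma|\geq s+1-z$. If all of $\Sigma$ is loose at time $m_-$, then $\Sigma$ lies in a stopping set of size at most $|\Sigma|\log^2n$. By Lemmas~\ref{L:grow} and~\ref{L:forest}, this has probability at most $t^{|\Sigma|}$ given the $s$ relators. So the expected number of these subgraphs is
\begin{equation}\label{E:sub}
O\big(s^C\,n^{1-z}\,(bt)^s\big).
\end{equation}

In particular, with probability $1-O(n^{-A})$ there is no path with $\lceil\log^2n\rceil$ relators. In that case, any $j$ generators in one component lie in a tree with at most $j$ leaves and $O(\log^2n)$ relators. Summing \eqref{E:sub} gives $\E\sum_C|C|^j=O_j(n)$ for every $j$. This proves (2) and the remaining assertion of (1). Part (3) follows from \eqref{E:sub} with $z=2$ and $z=1$.
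\end{proof}

A \emph{circuit} is a cycle of the loose graph in which every relator has exactly two loose occurrences. Its \emph{length} is its number of relators.

\begin{lemma}\label{L:elim}
Let $C$ be a component of the loose graph with at most one cycle. All its relators, except those of a circuit, can be eliminated one at a time, each using a loose generator that occurs just once in the remaining relators. If $C$ is a tree, we can do this without eliminating any one prescribed generator.
\end{lemma}

\begin{proof}
Eliminate for as long as possible. Each remaining relator keeps all its loose occurrences. So the remaining relators and their loose generators form a graph of minimum degree at least $2$, which is either empty or a circuit. A tree with a relator has at least two leaves, and they are generators, which gives the last claim.
\end{proof}

Eliminating all but one generator of a circuit leaves a relation $y=vy^{\pm1}w$, as stated in the introduction. Now suppose that $C$ has $a$ generators and $b'$ relators, and take a map $Z_m\to G$. By the lemma, it has $|G|^{a-b'}$ extensions to $C$ that kill the relators of $C$, multiplied by the number of solutions on the circuit if there is one. If $C$ is a tree, each generator of $C$ has a uniform value under a uniformly random such extension.

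\begin{lemma}\label{L:step}
On the event in Proposition~\ref{P:loose}(1), $\Gr_{m+1}$ is a quotient of $\Gr_m$, and $u_{m+1}\geq u_m$. If $r_{m+1}$ is inside $Z_m$, then $u_{m+1}=u_m+1$. Otherwise $u_{m+1}-u_m$ is at most the number of independent cycles in a component met by $r_{m+1}$. If $u_{m+1}=u_m$, then $\Gr_{m+1}\simeq\Gr_m$.
\end{lemma}

\begin{proof}
If $r_{m+1}$ has no loose occurrence, then $Z_{m+1}=Z_m$. If it has at least two, then the union of the components that it meets is a stopping set of size at most $\ell\sqrt n$, so again $Z_{m+1}=Z_m$. The claims are clear in both cases.

Suppose that it has exactly one loose occurrence, in the component $C$. Starting from $Z_m$, repeatedly add any generator that fills the only remaining position of some relator. The added generators lie in $C$ and are not loose at time $m+1$. The rest of $C$ is a stopping set of size at most $\sqrt n$, so it stays loose.

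Thus $\Gr_{m+1}$ arises from $\Gr_m$ by adding some generators, each with a relator that expresses it in earlier ones, and then possibly some further relators. Each further relator has two occurrences among the added generators, so it contributes an independent cycle of $C$.
\end{proof}

For $R\geq1$, let $Z_m^R$ be the set of generators $y$ such that, in the universal cover of the incidence graph, a lift of $y$ lies in no stopping set of size at most $R$.

\begin{lemma}\label{L:LLN}
Let $m\sim cn/\ell$ with $c\geq c_\ell-\eps_0$. Whp $|Z_m|=(\alpha(c)+o(1))n$ and $u_m=(\psi(c)+o(1))n$. The set $Z_m^R$ differs from $Z_m$ in at most $\eta_Rn$ generators whp, where $\eta_R\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:grow} and~\ref{L:forest}, the expected number of loose generators that lie in no stopping set of size at most $R$ is $O(e^{-\theta R}n)$.

In the Poisson tree, the root lies in a finite stopping set exactly when each of its relators has another generator that does so in its own subtree. The probability of this is the least fixed point of the resulting recursion, which is $1-\alpha(c)$. A relator has no generator in a finite stopping set exactly when at most one of its generators lies in one after that relator is deleted.

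Local convergence, followed by $R\to\infty$, gives the claims about $Z_m$ and $Z^R_m$. It also gives, with $\beta=\alpha(c)$,
\[u_m/n\to(c/\ell)\big(\beta^\ell+\ell\beta^{\ell-1}(1-\beta)\big)-\beta=\psi(c).\qedhere\]
\end{proof}

\begin{lemma}\label{L:Poisson}
Let $m_1\leq m_2$ both be $(c_\ell+o(1))n/\ell$. Whp the set of circuits is the same at all times from $m_1$ to $m_2$. Their number is asymptotically Poisson with mean $-\frac12\log(1-\xi)-\xi/(2\ell-2)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:loose}(3), we need only consider disjoint cycles of bounded length. Condition on the relators of boundedly many such cycles, with all their other letters distinct. By Proposition~\ref{P:loose}(1), they are circuits exactly when the following holds after their relators are deleted: the generators on the cycles are loose, and the other letters are not.

By local convergence and the proof of Lemma~\ref{L:LLN}, these conditions are asymptotically independent, with probabilities $1-\alpha$ and $\alpha$ respectively. Whp none of them changes between $m_1$ and $m_2$. Also, whp no cycle of bounded length is completed in that interval.

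The probabilities just found do not depend on the values of $f_0$. So we can sum over the other letters first and apply Lemma~\ref{L:planted}. Since $(\ell-1)c_\ell\alpha^{\ell-2}(1-\alpha)=\xi$, the mean number of circuits of length $k\geq2$ tends to $\xi^k/2k$. For $k=1$, the requirement that words be cyclically reduced multiplies this by $1-1/(\ell-1)$. The factorial moments factor in the same way.
\end{proof}

\section{Obtaining the moments II: Homomorphisms are equidistributed}\label{S:entropy}

This section contains the main step of the proof.

\begin{proposition}\label{P:equi}
Let $m=(c_\ell+o(1))n/\ell$, let $G$ be a finite group, and let $\omega>0$. Whp, every map $f$ from the generators to $G$ that kills all but at most $\sqrt n$ of $r_1,\dots,r_m$ has the following property. Its letter distribution on $Z_m$ is within $\omega$ of the uniform distribution on some subgroup of $G$.
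\end{proposition}

We replace $f$ by $(f_0,f)$, which takes values in $K=G_0\times G$. It is enough to prove the conclusion for this map. Until the end of the proof we also drop the requirement that the words be cyclically reduced. This is harmless, since that requirement holds with probability bounded away from $0$.

\subsection{Pins and Hall's condition}
We use parameters $\eps,R,J$. A quantity is \emph{negligible} if its ratio to $\eps n$ tends to $0$ when we let $n\to\infty$, then $J\to\infty$, then $R\to\infty$, and finally $\eps\to0$.

Call the last $\lfloor\eps n\rfloor$ of the $m$ relators \emph{new} and the others \emph{old}. Let $V$ be the set $Z^R$ formed from the old relators. By Lemma~\ref{L:LLN}, it differs from $Z_m$ in at most $(O(\eps)+\eta_R)n$ generators whp. By local convergence, the letter distribution of $f_0$ on $V$ is asymptotically uniform.

Let $k$ be the number of new relators inside $V$. It differs from $\eps\alpha^\ell n$ by a negligible amount. We reveal which new relators these are, and the first letter of each. We call these first letters \emph{pins}. Given the old relators, the pins are independent, and each has a law that is uniform on $V^{\pm1}$ up to a factor $1+o(1)$.

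\begin{lemma}\label{L:Hall}
Whp, for every $S\subset V$,
$$|S|\leq\#\{\text{old relators inside $V$ that meet }S\}+\#\{\text{pins in }S\}+\text{negligible}.$$
\end{lemma}

\begin{proof}
Regard the old relators and the pins as constraints. For $F\subset V$, let $e(F)$ be the number of constraints inside $F$ minus $|F|$. Add auxiliary independent pins outside $V$, at the same rate per generator as in $V$. This does not change $e(F)$.

The resulting graph satisfies the hypothesis of Theorem~\ref{T:BLS}, with $c=c_\ell-\ell\eps$ and $s=\eps(\alpha^{\ell-1}+O(\eps+\eta_R))$. By Lemma~\ref{L:calc}(2), every $e(F)$ is at most a negligible quantity. By Lemmas~\ref{L:LLN} and~\ref{L:calc}(1),
$$e(V)=\psi(c_\ell-\ell\eps)n+k+\text{negligible},$$
which is negligible. The lemma is the resulting lower bound on $e(V)-e(V\setminus S)$.
\end{proof}

\subsection{The first moment given the local structure}
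We color the incidence graph of the old relators. Give each edge a \emph{mark}, consisting of the position and sign of the occurrence. The color $\kappa_0(y)$ of a generator records $f_0(y)$, and the numbers of pins equal to $y$ and to $y^{-1}$. All relators have the same color $\kappa_0$. Inductively, $\kappa_{j+1}(v)$ records $\kappa_j(v)$ and the multiset of pairs (mark, $\kappa_j$ of the other end) over the edges at $v$.

Let $2R+3\leq j<2R+3+J$. Then $\kappa_j$ determines which generators lie in $V$, and which relators are inside $V$. The \emph{$j$-type} of an edge is its mark together with $\kappa_j$ of its two ends. The \emph{class} of a vertex is its color $\kappa_{j+1}$. By local convergence, whp there are $o(n)$ types and classes.

Condition on the pins and on the class of every vertex. For each $j$-type, we then know which positions of relators have that type, and how many occurrences of that type each generator has. We claim that, independently for the different types, these occurrences are arranged uniformly at random in these positions.

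Indeed, by induction on $i$, any such arrangement gives the same colors $\kappa_i$ for $i\leq j+1$. In particular it gives the same set $V$. It also puts the same value of $f_0$ and the same sign in each position, so all the relators are still killed by $f_0$. Hence all these arrangements have the same probability jointly with the pins, which proves the claim.

Given $f\colon V\to K$, we define the following quantities, using only the old relators inside $V$ and their edges.
\begin{itemize}
\item For $y\in V$, let $h_y$ be the entropy of the empirical law of $f$ on the class of $y$.
\item For a relator $r$, let $h_r$ be the entropy of the empirical law of the $\ell$-tuple of values of the letters, over the class of $r$.
\item For an edge $e$, let $h_e$ be the entropy of the empirical law of the value of the generator, over the edges with the $j$-type of $e$.
\end{itemize}
Put
$$B_j(f)=\sum_yh_y+\sum_rh_r-\sum_eh_e .$$
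Let $\pi$ be the letter distribution of $f$ on $V$. Let $\nu$ be the empirical law of the $\ell$-tuple of values of the letters, over the $k$ new relators inside $V$. Write $\nu_1$ for its first marginal, and $\nu'$ for the joint law of its other $\ell-1$ coordinates.

\begin{lemma}\label{L:first}
Whp, for every $j$ as above and every $f\colon V\to K$ with first coordinate $f_0$,
$$B_j(f)\geq k\Big(D\big(\nu\,\|\,\nu_1\otimes\pi^{\otimes(\ell-1)}\big)-\log|G_0|\Big)-o(n).$$
\end{lemma}

\begin{proof}
Fix $j$ and condition as above. Fix also the empirical laws on all the classes, and fix $\nu$. Since there are $o(n)$ classes, of total size $O(n)$, there are $e^{o(n)}$ choices for these data. They determine $\pi$, $\nu_1$ and the laws on the edge types.

The number of maps $f$ with the given laws on the classes of generators is at most $\exp(\sum_yh_y)$. Fix one of them. The random arrangement fills the positions of each type with a uniformly random ordering of a known multiset of values. By Stirling's formula, there are at least $\exp(\sum_eh_e-o(n))$ equally likely outcomes in all. At most $\exp(\sum_rh_r)$ of them give the prescribed laws on the classes of relators.

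The unrevealed letters of the new relators inside $V$ are independent of this arrangement. Given its pin, such a relator has values $g_2,\dots,g_\ell$ in its other positions with probability at most $(1+o(1))|G_0|\prod_i\pi(g_i)$. The factor $|G_0|$ comes from conditioning on being killed by $f_0$. Hence the probability of the prescribed $\nu$ is at most
$$\exp\Big(-kD\big(\nu\,\|\,\nu_1\otimes\pi^{\otimes(\ell-1)}\big)+k\log|G_0|+o(n)\Big).$$
Multiplying these bounds gives a bound on the expected number of $f$ with the given data. Markov's inequality and a sum over the data prove the lemma.
\end{proof}

\subsection{The entropy inequality}

\begin{lemma}\label{L:upper}
Whp, for every $f$ as in Proposition~\ref{P:equi}, there is a $j$ as above with
$$B_j(f)\leq k\big(H(\nu_1)-\log|G_0|\big)+\text{negligible}.$$
\end{lemma}

\begin{proof}
Choose a uniformly random edge of an old relator inside $V$, and let $X$ be the value of $f$ at its generator. The entropy of $X$ given the $j$-type of the edge is non-increasing in $j$, and lies in $[0,\log|K|]$. So for some $j$ in our range, it decreases by at most $(\log|K|)/J$ from $j$ to $j+1$.

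The $(j+1)$-type of an edge determines the classes of both its ends. So by Pinsker's inequality, the following three laws are within $O(J^{-1/2})$ of each other, on average over the edges:
\begin{enumerate}
\item the law of $X$ given the $j$-type of the edge;
\item the law of $X$ given the $j$-type and the class of the generator, which is the law of $f$ on that class;
\item the law of $X$ given the $j$-type and the class of the relator, which is, up to inversion, the corresponding marginal of the law on that class.
\end{enumerate}
Their entropies therefore agree, up to a negligible total error.

If $f$ kills a relator, then the value of any one letter is determined by the values of the others. So for each $r$ we may bound $h_r$ by the sum of any $\ell-1$ of its marginal entropies. By Fano's inequality, the relators that are not killed cause a total error of $o(n)$. For each $r$ we omit a position whose generator has the largest $h_y$. This gives
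$$B_j(f)\leq\sum_{y\in V}h_y-\sum_r\max_{y\in r}h_y+\text{negligible}.$$

Apply Lemma~\ref{L:Hall} to $S=\{y:h_y>s\}$, and integrate over $0\leq s\leq\log|K|$. We obtain
$$B_j(f)\leq\sum_{\text{pins }y^{\pm1}}h_y+\text{negligible}.$$
Classes record the numbers of pins. So this last sum is $k$ times the entropy of the value of a random pin, given its sign and class. The sign and class determine the $G_0$-coordinate of that value, and this coordinate is asymptotically uniform. So the conditional entropy is at most $H(\nu_1)-\log|G_0|+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:equi}]
All but $o(n)$ of the new relators are killed, so $H(\nu)=H(\nu')+o(1)$. Therefore
$$D\big(\nu\,\|\,\nu_1\otimes\pi^{\otimes(\ell-1)}\big)=H(\nu_1)+D\big(\nu'\,\|\,\pi^{\otimes(\ell-1)}\big)+o(1).$$
Comparing Lemmas~\ref{L:first} and~\ref{L:upper}, we find that $kD(\nu'\|\pi^{\otimes(\ell-1)})$ is negligible. Since $k$ is of order $\eps n$, we can choose the parameters so that $\nu'$ is as close as we like to $\pi^{\otimes(\ell-1)}$.

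The product of the $\ell$ letters is the identity, and $\pi$ is invariant under inversion. Hence $\nu_1$ is close to $\pi^{*(\ell-1)}$. We now repeat the whole argument, taking the second letters of the new relators as the pins. This does not change $V$, $\pi$ or $\nu$, and it shows that $\nu_1$ is close to $\pi$. So $\pi^{*(\ell-1)}$ is as close as we like to $\pi$.

Suppose that $\pi^{*(\ell-1)}=\pi$ exactly. Convolution by $\pi$ is self-adjoint, and its eigenvalues satisfy $z^{\ell-1}=z$. As $\ell$ is odd, they are all $0$ or $1$. Thus $\pi*\pi=\pi$. The support of $\pi$ is then closed under multiplication, so it is a subgroup, and the maximum principle shows that $\pi$ is uniform on it.

By compactness, an approximate solution is close to the uniform distribution on a subgroup. Finally, the letter distributions on $V$ and on $Z_m$ differ by $O(\eps+\eta_R)$.
\end{proof}

\begin{corollary}\label{C:equi}
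With $m$, $G$ and $\omega$ as in Proposition~\ref{P:equi}, whp every surjection $\Gr_m\to G$ has letter distribution on $Z_m$ within $\omega$ of uniform on $G$.
\end{corollary}

\begin{proof}
Let $\varphi$ be such a surjection. By Proposition~\ref{P:loose}(3) and Lemma~\ref{L:elim}, whp it extends to a map on all the generators that kills all but at most $\sqrt n$ relators. Apply Proposition~\ref{P:equi}, with $\omega$ tending to $0$ slowly. It gives a subgroup $G'$ such that $S=\{y\in Z_m:\varphi(y)\notin G'\}$ has size $o(n)$.

A relator inside $Z_m$ cannot have exactly one letter with value outside $G'$. So we obtain a stopping set of the whole presentation by adding to $S$ every component of the loose graph that has a relator meeting $S$.

The squares of the numbers of occurrences of the generators have expected sum $O(n)$. By Cauchy--Schwarz, whp $o(n)$ relators meet $S$. By Cauchy--Schwarz again and Proposition~\ref{P:loose}(2), the added components have total size $o(n)$ whp. Proposition~\ref{P:loose}(1) now shows that every generator of $S$ is loose. So $S$ is empty, and $G'=G$.
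\end{proof}

\section{Obtaining the moments III: Putting it all together}\label{S:moments}

Fix $u$. Choose $m_1,m_2=(c_\ell\mp\eps_n)n/\ell$, with $\eps_n\to0$ so slowly that whp $u_{m_1}<u<u_{m_2}$. This is possible by Lemmas~\ref{L:calc} and~\ref{L:LLN}. We will choose $\omega_n\to0$ and $K_n\to\infty$ slowly, with $K_n\omega_n\to0$ and $K_n\leq\log n$. For $m_1\leq m<m_2$, let $\cE_m$ be the event that the following hold at time $m$.
\begin{enumerate}
\item[(E1)] We have $\big||Z_m|/n-\alpha\big|\leq\omega_n$.
\item[(E2)] Each component of the loose graph has at most $\sqrt n$ generators and at most one cycle. The cycles have total length at most $K_n$.
\item[(E3)] The presentation of $\Gr_m$ has no nonempty stopping set of size at most $\log^2n$.
\item[(E4)] Every surjection from $\Gr_m$ onto a group of order at most $K_n$ has letter distribution on $Z_m$ within $\omega_n$ of uniform.
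\end{enumerate}

Under any $\P_{f_0}$ as above, whp all the events $\cE_m$ hold. Indeed, (E1) follows from Lemma~\ref{L:LLN} at $m_1$ and $m_2$, and (E2) follows from Proposition~\ref{P:loose}.

For (E3), take such a stopping set and add the components whose relators meet it. This gives a stopping set of the whole presentation of size at most $2\sqrt n\log^4n$, contradicting Proposition~\ref{P:loose}(1).

For (E4), Lemma~\ref{L:step} shows that a surjection of $\Gr_m$ restricts to a surjection of $\Gr_{m_1}$. Since $|Z_m\setminus Z_{m_1}|=o(n)$, we need only apply Corollary~\ref{C:equi} at time $m_1$. By a diagonal argument, one choice of $\eps_n,\omega_n,K_n$ works for every fixed $G_0$, uniformly in $f_0$.

Put $\cA_m=\cE_m\cap\{u_m=u\}$, and define a measure on isomorphism classes of groups by
$$\mu_n(\cdot)=\alpha^\ell\sum_{m_1\leq m<m_2}\P\big(\cA_m,\ \Gr_m\in\cdot\,\big).$$
Summing over time lets us work with deterministic values of $m$.

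\begin{lemma}\label{L:time}
For every $G_0$, uniformly in $f_0$ with $d(f_0)\leq n^{-2/5}$,
$$\alpha^\ell\sum_m\P_{f_0}(\cA_m)\to1.$$
Moreover, there are events $\mathcal B_n$ with $\P(\mathcal B_n)\to1$ such that the law of $\Gr_{\tau_u}$ restricted to $\mathcal B_n$ is at most $(1+o(1))\mu_n$. In particular, that law is at distance $o(1)$ from $\mu_n$.
\end{lemma}

\begin{proof}
Let $\mathcal I_m$ be the event that $r_{m+1}$ is inside $Z_m$. On $\cE_m$, the set $Z_m$ contains more than $.8n$ generators, so $f_0$ cannot map it into a proper subgroup of $G_0$. Thus (E4) applies to $f_0$. By Bayes' rule, the conditional probability of $\mathcal I_m$ given $r_1,\dots,r_m$ is then $(1+o(1))\alpha^\ell$.

By Lemma~\ref{L:step}, outside an event of probability $O(n^{-2})$, at most one $m$ satisfies $\cA_m\cap\mathcal I_m$. Whp the excess increases in steps of at most $1$, so it takes the value $u$ between $m_1$ and $m_2$, and not earlier in the range defining $\tau_u$.

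While the excess equals $u$, the group does not change. Each step then ends this period with probability bounded away from $0$. By (E2), the probability that a given step does so other than through $\mathcal I_m$ is $o(1)$. So whp exactly one $m$ satisfies $\cA_m\cap\mathcal I_m$, and for that $m$ we have $\Gr_m\simeq\Gr_{\tau_u}$. Let $\mathcal B_n$ be this event. Both claims follow by summing over $m$.
\end{proof}

\begin{theorem}\label{T:mun}
For every finite group $G$, we have $\int\#\Sur(\Gamma,G)\,d\mu_n(\Gamma)\to|G|^{-u}$.
\end{theorem}

\begin{proof}
Put $q=|G|$, and let $\omega_0>0$ be a small constant depending on $G$. Let $N_m$ be the number of homomorphisms $f\colon\Gamma_m\to G$ with $d(f)\leq\omega_0$. We compute
$$\Sigma_n=\alpha^\ell\sum_m\E\big(q^{m-n}N_m1_{\cA_m}\big)$$
in two ways.

First, summing over $f$ gives
$$\Sigma_n=q^{-n}\sum_{d(f)\leq\omega_0}\alpha^\ell\sum_m(q\rho_f)^m\,\P_f(\cA_m).$$
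By Hoeffding's inequality, the proportion of maps $f$ with $d(f)\geq d$ is $O(e^{-\gamma nd^2})$, for some $\gamma>0$. By Lemma~\ref{L:planted},
$$(q\rho_f)^m=\exp O\big(nd(f)^3+d(f)+1/n\big).$$
So if $\omega_0$ is small enough, the maps with $d(f)>n^{-2/5}$ contribute $o(1)$ in total. The remaining maps form a proportion $1-o(1)$ of all maps, and they have $(q\rho_f)^m=1+o(1)$. Lemma~\ref{L:time} gives $\Sigma_n\to1$.

Second, we work under $\P$ on the event $\cA_m$. Suppose that we replace the non-loose letters in the relators of the circuits by any letters from $Z_m^{\pm1}$, keeping the words cyclically reduced. Stopping sets of loose generators remain stopping sets. A new stopping set of size at most $\log^2n$ that met $Z_m$ would intersect $Z_m$ in a set forbidden by (E3).

So the replacement preserves $Z_m$, the loose graph, the presentation of $\Gr_m$, and the event $\cA_m$. Hence, given everything else, these letters are independent and uniform on $Z_m^{\pm1}$, subject only to the words being cyclically reduced.

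A homomorphism counted by $N_m$ restricts to a surjection of $\Gr_m$, because $|Z_m|>.8n$ and $\omega_0$ is small. Conversely, fix a surjection $\varphi\colon\Gr_m\to G$. The loose graph has $n-m+u$ more generators than relators. So by Lemma~\ref{L:elim}, the number of extensions of $\varphi$ to $\Gamma_m$ is $q^{n-m+u}$ times the number of solutions on the circuits.

Suppose that the circuits have $s\leq K_n$ relators in total, and hence $s$ generators. Fix the values of those generators. Each relator of a circuit has $\ell-2\geq1$ random letters from $Z_m^{\pm1}$. By (E4), it is killed with probability $(1+O(\omega_n+1/n))/q$, independently of the others. So the conditional expectation of the number of solutions on the circuits is
$$(1+O(\omega_n+1/n))^s=1+o(1).$$

In a uniformly random extension of $\varphi$, the tree components are independent, each has at most $\sqrt n$ generators, and each of their generators has a uniform value. The other components contain $o(n)$ generators. By Chebyshev's inequality and (E4), a proportion $1-o(1)$ of the extensions have $d(f)\leq\omega_0$. Therefore
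$$\E\big(q^{m-n}N_m1_{\cA_m}\big)=(1+o(1))\,q^u\,\E\big(\#\Sur(\Gr_m,G)1_{\cA_m}\big),$$
uniformly in $m$. We sum over $m$ and use $\Sigma_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mom}]
For any group $\Gamma$,
\begin{equation}\label{E:square}
\#\Sur(\Gamma,G)^2=\sum_{G'}\#\Sur(\Gamma,G'),
\end{equation}
where $G'$ runs over the subgroups of $G\times G$ that surject onto both factors. By Theorem~\ref{T:mun}, the function $\#\Sur(\cdot,G)$ is therefore uniformly integrable with respect to the measures $\mu_n$. The result now follows from Theorem~\ref{T:mun} and Lemma~\ref{L:time}.
\end{proof}

\section{From the moments to the distribution}\label{S:dist}

We use two known results.

\begin{theorem}[Liu--Wood \cite{LW}]
Let $X_{u,k}$ be the quotient of the free profinite group of rank $k$ by $k+u$ independent Haar random relators. There is a random profinite group $X_u$ such that, for every finite set $\cC$ of finite groups, $X_u^\cC$ is almost surely finite and $X_{u,k}^\cC$ converges in distribution to $X_u^\cC$ as $k\to\infty$.
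\end{theorem}

\begin{theorem}[Sawin \cite{Sawin}]\label{T:Sawin}
Let $\mu$ and $\mu_1,\mu_2,\dots$ be measures on the isomorphism classes of finite groups of level $\cC$. Suppose that for every $G$ of level $\cC$,
$$\int\#\Sur(\Gamma,G)\,d\mu_n\to\int\#\Sur(\Gamma,G)\,d\mu,$$
and that the right side is $O(|G|^A)$ for some fixed $A$. Then $\mu_n(H)\to\mu(H)$ for every $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
A given surjection from the free profinite group of rank $k$ onto $G$ kills the $k+u$ relators with probability $|G|^{-k-u}$. So $\E\#\Sur(X_{u,k},G)\to|G|^{-u}$. Equation~\eqref{E:square} gives uniform integrability, and hence $\E\#\Sur(X_u,G)=|G|^{-u}$.

For $G$ of level $\cC$, we have $\#\Sur(\Gamma,G)=\#\Sur(\Gamma^\cC,G)$. So Theorems~\ref{T:mun} and~\ref{T:Sawin} show that the image of $\mu_n$ under $\Gamma\mapsto\Gamma^\cC$ converges to the law of $X_u^\cC$. Lemma~\ref{L:time} gives the first assertion.

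Now add to $\cA_m$ the condition that there is no circuit. By Lemma~\ref{L:Poisson}, the limit in Lemma~\ref{L:time} becomes $\sqrt{1-\xi}\,e^{\xi/(2\ell-2)}$, and it is the same for every $G_0$ and $f_0$. The proof of Theorem~\ref{T:mun} then multiplies every moment by this constant. After dividing by it, we obtain the same limiting distribution. The description of $\Gamma_{\tau_u}$ as a free product follows from Lemma~\ref{L:elim}.
\end{proof}

For a non-abelian simple group $S$, let $N$ be the number of normal subgroups of $X_u$ with quotient $S$. Then
$$\#\Sur(X_u,S^j)=|\Aut(S)|^j\,N(N-1)\cdots(N-j+1).$$
This gives the Poisson law stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{C:threshold}]
Fix $u$. If $c>c_\ell$, then whp $\Gr_m$ is a quotient of $\Gr_{\tau_u}$, by Lemma~\ref{L:step}. By Theorem~\ref{T:Mom}, the probability that it surjects onto some nontrivial subgroup of $G$ is at most $\sum_{1\neq G'\leq G}|G'|^{-u}+o(1)$. We let $u\to\infty$.

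If $c_\ell-\eps_0<c<c_\ell$, then whp $\Gr_m$ surjects onto $\Gr_{\tau_u}$. By \eqref{E:square}, as $u\to-\infty$ the second moment of $\#\Sur(X_u,G)$ is $(1+o(1))|G|^{-2u}$, which is asymptotically the square of its mean. So $X_u$ surjects onto $G$ with probability tending to $1$ as $u\to-\infty$. Theorem~\ref{T:Main} with $\cC=\{G\}$ completes the proof.
\end{proof}

\end{document}
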